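\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\spr}{\mathrm{sp}}
\newcommand{\Lit}{\mathrm{Lit}}
\newcommand{\dec}{\mathrm{dec}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title{Reversible and Nilpotent Cellular Automata\\ that Remember under Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a cellular automaton $F$ on $A^{\Z^d}$ and a strictly positive stochastic matrix $\theta$ on $A$, let $F_\theta$ be the process that alternates $F$ with independent applications of $\theta$ at all cells. For $d\ge2$ we determine exactly which matrices $\theta$ force every reversible automaton to forget its initial condition: $\theta$ must be doubly stochastic or have rank one. For every other $\theta$ there is an automaton with $F^2=\mathrm{id}$ such that $F_\theta$ has several invariant measures. One automaton serves for all small noise levels at once, even on the binary alphabet and with an arbitrarily slight fixed bias.

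We also answer in the negative a problem of Marcovici, Sablik and Taati, who asked whether a nilpotent automaton is ergodic under every positive zero-range noise. For $d\ge 2$ and every $\theta$ of rank at least two, there is an automaton with $F^2$ constant such that $F_\theta$ is not ergodic.

Finally, when a cell may hold several independently perturbed symbols, both reversible and nilpotent automata can simulate any automaton with an arbitrarily small fault rate. This gives non-ergodic examples of both kinds in dimension one.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

To store information in the presence of noise, a cellular automaton has to discard errors while keeping the message. Two classical families seem unable to do this, for opposite reasons. A reversible automaton never merges two configurations, so it cannot discard anything. A nilpotent automaton reaches the same configuration from every start, so it cannot keep anything. In this paper we determine for which noise these intuitions are correct.

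We begin with the model. Throughout, $A$ is a finite alphabet with $k\ge2$ symbols. A \emph{cellular automaton} (CA) is a map $F:A^{\Z^d}\to A^{\Z^d}$ given by a translation-invariant local rule of finite range. It is \emph{reversible} if it is bijective, an \emph{involution} if $F^2=\mathrm{id}$, and \emph{nilpotent} if some iterate of $F$ is a constant map.

\begin{definition}[Noisy automaton]
A \emph{positive noise matrix} is a stochastic matrix $\theta$ on $A$ with strictly positive entries. The perturbation of $F$ by the \emph{zero-range noise} $\theta$ is the Markov chain $F_\theta$ on $A^{\Z^d}$ in which, given $X^t$, the symbols $X^{t+1}_w$ are independent with laws $\theta\big((FX^t)_w,\cdot\big)$.
\end{definition}

\begin{definition}[Ergodicity]
The chain $F_\theta$ is \emph{ergodic} if the law of $X^t$ converges weakly, as $t\to\infty$, to a limit that does not depend on the law of $X^0$.
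\end{definition}

Marcovici, Sablik and Taati \cite{MST} proved that sufficiently small perturbations of a nilpotent CA are ergodic. They asked whether the same holds for every positive zero-range noise \cite[Problem 5]{MST}. They also asked whether every surjective CA is ergodic under positive doubly stochastic noise \cite[Problem 6]{MST}. The second question was answered affirmatively by Taati \cite{Taati} and by Marcovici and Taati \cite{MT}, and the answer has been read as evidence that reliable computation needs irreversibility. Those results leave undecided the noise that is not doubly stochastic. On the binary alphabet, this is every noise whose two flip probabilities differ.

\subsection{Results}

Our first result shows that the theorem of \cite{Taati,MT} has no extension to other noise matrices, apart from the trivial ones whose output ignores the input.

\begin{theorem}[Classification for reversible automata]\label{thm:rev}
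Let $d\ge2$ and let $\theta$ be a positive noise matrix on $A$. The following are equivalent.
\begin{enumerate}
\item[(a)] $F_\theta$ is ergodic for every surjective CA $F$ on $A^{\Z^d}$.
\item[(b)] $F_\theta$ is ergodic for every CA $F$ on $A^{\Z^d}$ with $F^2=\mathrm{id}$.
\item[(c)] $\theta$ is doubly stochastic or has rank one.
\end{enumerate}
\end{theorem}

The new implication is (b)$\Rightarrow$(c). We prove it in a stronger form, in which the automaton knows neither the noise matrix nor the noise level. Let $u$ be the uniform distribution on $A$, let $\|\cdot\|$ be the total variation norm (half the $\ell^1$ norm), and put
\[
\gap(\theta)=\max_{a,b\in A}\|\theta(a,\cdot)-\theta(b,\cdot)\|.
\]

\begin{definition}[Biased noise]\label{def:class}
For $0<\kappa\le1/2$, the class $\cN_\kappa$ consists of the matrices $\theta=(1-\varepsilon)I+\varepsilon M$, where $0<\varepsilon\le1$ and $M$ is stochastic, such that
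\[
\min_{a,b}M(a,b)\ge\kappa,\qquad \|uM-u\|\ge\kappa,\qquad \gap(\theta)\ge\kappa .
\]
\end{definition}

\begin{theorem}[One involution for all noise levels]\label{thm:uniform}
For every $A$, $d\ge2$ and $0<\kappa\le 1/2$ there is a CA $F$ on $A^{\Z^d}$ with $F^2=\mathrm{id}$ such that, for every $\theta\in\cN_\kappa$, the chain $F_\theta$ has an invariant measure that is not translation invariant. In particular, $F_\theta$ has more than one invariant measure.
\end{theorem}

\begin{remark}
There is no lower bound on $\varepsilon$ in Definition~\ref{def:class}, and the condition on $\gap(\theta)$ is automatic for $\varepsilon\le1/4$. For example, fix $q\in(0,1)$ with $q\neq1/2$, and let the noise replace each bit with probability $\varepsilon$ by a Bernoulli$(q)$ bit. Then a single binary involution is non-ergodic for every $\varepsilon\in(0,0.99]$. For $q=1/2$, every surjective CA is ergodic at every $\varepsilon>0$.
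\end{remark}

For nilpotent automata only the trivial obstruction remains.

\begin{theorem}[Classification for nilpotent automata]\label{thm:nil}
Let $d\ge2$ and let $\theta$ be a positive noise matrix on $A$. Then $F_\theta$ is ergodic for every nilpotent CA $F$ on $A^{\Z^d}$ if and only if $\theta$ has rank one. Otherwise there is a CA $F$ such that $F^2$ is constant and $F_\theta$ has more than one invariant measure.
\end{theorem}

This answers \cite[Problem 5]{MST} negatively. By the small-noise theorem of \cite{MST}, no fixed nilpotent automaton can work as $\varepsilon\to0$, so Theorem~\ref{thm:uniform} has no nilpotent analogue.

\begin{remark}
In dimension one we obtain non-ergodic reversible and nilpotent automata on the alphabet $A^h$ with noise $\theta^{\otimes h}$, for a suitable $h$ (Section~\ref{sec:additional}). We do not prove the classification on the alphabet $A$ itself when $d=1$.
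\end{remark}

\subsection{Toy Example}

Take a single register of $n$ bits. At each step the noise replaces each bit, with probability $1/2$, by a Bernoulli$(1/4)$ bit. A word with a fraction $p$ of ones turns into a word with a fraction close to $p/2+1/8$. Encode one message by the words of density $0.45$ and another by the words of density $0.55$. Except with exponentially small probability, after one step the density is within $0.01$ of $0.35$ or of $0.40$, respectively.

For large $n$ there are fewer words of density at most $0.41$ than words of density $0.45$, or of density $0.55$. Hence some \emph{permutation} of $\{0,1\}^n$ sends the words of density near $0.35$ to words of density $0.45$, and those of density near $0.40$ to words of density $0.55$. This permutation preserves the message for a time exponential in $n$. It never restores the original word, only its density, and the noise does all the erasing. With symmetric noise the densities would move toward $1/2$ and the count would go the wrong way.

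\subsection{Sketch of Main Ideas}

Three things separate the example from Theorem~\ref{thm:uniform}.

\paragraph{Refreshing without a clock.}
When $\varepsilon$ is small, a register needs about $1/\varepsilon$ steps to lose enough entropy, and a fixed automaton has no timer for this. We use an involution that exchanges the low-entropy words with the words of a sparse high-entropy code. A register that is ready for refreshing then oscillates between a word and its codeword. The oscillation ends when the noise strikes the codeword, and at that moment the refresh takes effect.

\paragraph{Locating the registers reversibly.}
The lattice comes with no division into registers, and the noise destroys registers and creates false ones. The position of the grid of registers is therefore the information that we protect, using a majority vote of Toom's type. A register occupies a discrete parabola, so two different registers share at most one cell. The automaton performs a refresh only if this leaves the set of recognized registers unchanged. All votes are then conserved by $F$, which makes $F$ an involution on every configuration.

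\paragraph{Erosion without a speed limit.}
Repairs take about $1/\varepsilon$ steps, while damage can move at every step. On the time scale of repairs we have no useful bound on the speed of damage. We use a stability lemma that needs only the geometry of the vote.

\subsection{Outline}

Section~\ref{sec:additional} states the results on dimension one and on computation, and Section~\ref{sec:prelim} collects notation and quoted theorems. Section~\ref{sec:register} analyzes one register and Section~\ref{sec:erosion} proves the stability lemma. These are combined in Section~\ref{sec:involution} to prove Theorems~\ref{thm:rev} and~\ref{thm:uniform}. Theorem~\ref{thm:nil} is proved in Section~\ref{sec:nil}, and the results of Section~\ref{sec:additional} in Section~\ref{sec:sim}.

\subsection{Related Literature}

\paragraph{Noisy reversible computation.}
Aharonov, Ben-Or, Impagliazzo and Nisan \cite{ABIN} showed that a reversible circuit with symmetric noise loses its input after logarithmic depth. For surjective CA with additive noise, convergence from translation-invariant initial laws was proved in \cite{MST} and exponential ergodicity in \cite{Taati}. The strongest result in this direction is that of \cite{MT}, quoted below as Theorem~\ref{thm:MT}.

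\paragraph{Cooling by noise.}
The idea that biased noise can remove entropy from a computation is due to Ben-Or, Gottesman and Hassidim \cite{BGH}, who combined it with the reversible compression of Schulman and Vazirani \cite{SV}. Their quantum refrigerator runs circuits for exponentially long under weak non-unital qubit noise. Shtanko and Sharma \cite{SS} treat geometrically local circuits, and Baumann, Stein and Linnhoff-Popien \cite{BSL} use a classical version in a finite register. The toy example and the reversible simulation of Section~\ref{sec:sim} rest on this idea. In those works the division into registers and the schedule of operations are supplied from outside and cannot be damaged. Theorem~\ref{thm:uniform} has to do without both. Stahl, Lake and Khemani \cite{SLK} simulate probabilistic automata by different means, using driven thermal dynamics or two heat baths.

\paragraph{Fault-tolerant automata.}
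The three-way vote comes from Toom \cite{Toom}, and in dimension one we use the theorem of G\'acs \cite{Gacs}. Marsan, Sablik and T\"orm\"a \cite{MSTo} used that theorem to build an automaton that is ergodic at small noise and non-ergodic at a larger noise level. The decomposition of faults into islands in Section~\ref{sec:erosion} follows \cite{Gacs,DRS}. The lemma proved there is a form of the stability of subcritical bootstrap percolation \cite{BBPS,HS}, and we include a direct proof of the version we need. Building reversible automata from local permutations that preserve a set of markers goes back to \cite{Hedlund,BLR}.

\subsection{Future Directions}

The first question is whether Theorems~\ref{thm:rev}--\ref{thm:nil} hold for $d=1$. Our vote needs two dimensions to remove a misaligned grid, and we do not see how to extract this ability from the statement of G\'acs's theorem alone.

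Our automata have a very large range. It would be interesting to know how the smallest possible range grows as the bias tends to zero, and whether a nearest-neighbor binary reversible automaton can be non-ergodic under zero-range noise.

\section{Additional Results}\label{sec:additional}

Suppose that a cell holds $h$ symbols of $A$, each perturbed independently by $\theta$. This is the positive zero-range noise $\theta^{\otimes h}$ on the alphabet $A^h$. In this setting the automata can do more than remember.

\begin{definition}[Faulty trajectory]
Let $G$ be a CA on $S^{\Z^d}$. A random sequence $(\xi^t)_{t\ge0}$ is a \emph{$\delta$-faulty trajectory} of $G$ if, for all $t\ge 0$ and all finite $I\subset\Z^d$, almost surely
\[
\Pr\big[\xi^{t+1}_v\ne(G\xi^t)_v\text{ for all }v\in I\ \big|\ \xi^0,\dots,\xi^t\big]\le\delta^{|I|}.
\]
\end{definition}

\begin{theorem}[Real-time simulation]\label{thm:sim}
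Let $d\ge1$, let $G$ be a CA on $S^{\Z^d}$, let $0<\delta<1$, and let $\theta$ be a positive noise matrix of rank at least two. There are $h\ge1$, a CA $F$ on $(A^h)^{\Z^d}$ and a map $\dec:A^h\to S$ with the following property. For every $\xi\in S^{\Z^d}$, the chain $F_{\theta^{\otimes h}}$ has an initial law for which $\xi^t_v=\dec(X^t_v)$ is a $\delta$-faulty trajectory of $G$ with $\xi^0=\xi$.

One can choose $F$ with $F^2$ constant. If $\theta$ is not doubly stochastic, one can instead choose $F$ reversible.
\end{theorem}

Any computation that $G$ performs reliably under faults is thus performed by $F_{\theta^{\otimes h}}$ with no slowdown. Taking for $G$ the automaton of G\'acs gives the following.

\begin{corollary}[Dimension one]\label{cor:1d}
Let $\theta$ be a positive noise matrix. There exist $h$ and a nilpotent CA $F$ on $(A^h)^{\Z}$ with $F_{\theta^{\otimes h}}$ non-ergodic if and only if $\theta$ has rank at least two. There exist $h$ and such a reversible CA if and only if $\theta$ has rank at least two and is not doubly stochastic.
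\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Types}

On lattices, $|\cdot|$ is the maximum norm. We write $\mathbf 1_a$ for the point mass at $a$ and $H$ for entropy in nats. The \emph{type} $\tau(z)$ of a word $z$ is its empirical distribution of symbols. If $p$ is a possible type of words of length $n$, then
\begin{equation}\label{eq:types}
\begin{aligned}
\#\{z\in A^n:\tau(z)=p\}&\ge(n+1)^{-k}e^{nH(p)},\\
\#\{z\in A^n:\|\tau(z)-u\|\ge\eta\}&\le(n+1)^{k}e^{n(\log k-2\eta^2)}.
\end{aligned}
\end{equation}
These are the standard bounds on type classes, combined in the second line with Pinsker's inequality \cite[Chapter 11]{CT}.

\subsection{Quoted Results}

The two theorems below are not used in the proofs of Theorems~\ref{thm:uniform} and~\ref{thm:nil}.

\begin{theorem}[{\cite[Theorem 1]{MT}}]\label{thm:MT}
A probabilistic cellular automaton on $A^{\Z^d}$ that has strictly positive local transition probabilities and an invariant i.i.d.\ measure is ergodic.
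\end{theorem}

A surjective CA preserves the uniform i.i.d.\ measure \cite{Hedlund,MK}, and so does doubly stochastic noise. Hence Theorem~\ref{thm:MT} applies to $F_\theta$ when $F$ is surjective and $\theta$ is positive and doubly stochastic.

\begin{theorem}[\cite{Gacs}]\label{thm:gacs}
There are a CA $G$ on some $S^{\Z}$, a map $\mathrm{bit}:S\to\{0,1\}$, configurations $\xi^{(0)},\xi^{(1)}$ and $\delta>0$ such that, for $i=0,1$, every $\delta$-faulty trajectory of $G$ started at $\xi^{(i)}$ satisfies $\Pr[\mathrm{bit}(\xi^t_0)=i]>2/3$ for all $t$.
\end{theorem}

\subsection{Estimates on the Noise}

Let $\theta=(1-\varepsilon)I+\varepsilon M\in\cN_\kappa$, with stationary distribution $\pi$. We realize the noise by independent random maps $A\to A$, one for each cell and step. With probability $1-\varepsilon$ the map is the identity. Otherwise the cell is \emph{hit}, and the image of each symbol $a$ is drawn from $M(a,\cdot)$. Put
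\[
m=\max\{1,\lfloor 1/(4\varepsilon)\rfloor\},\qquad\text{so that}\qquad 1/8\le m\varepsilon\le1 .
\]

\begin{lemma}\label{lem:flow}
The following bounds hold.
\begin{enumerate}
\item[(i)] For $1\le j\le m$, we have $\gap(\theta^j)\ge\kappa$ and $\|u\theta^j-u\|\ge j\varepsilon\kappa/2$.
\item[(ii)] $\|\pi-u\|\ge\kappa/2$, and $\|p\theta^j-\pi\|\le e^{-\kappa\varepsilon j}$ for every distribution $p$ and every $j\ge0$.
\item[(iii)] $\theta^j(a,b)\ge\frac\kappa2\min\{1,j\varepsilon\}$ for all $a,b,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $j=1$ follows from Definition~\ref{def:class}. If $2\le j\le m$, then $j\varepsilon\le1/4$. So $\theta^j(a,a)\ge3/4$ and $\theta^j(b,a)\le1/4$ for $b\ne a$, and $\gap(\theta^j)\ge1/2$. Let $\nu=uM-u$. Then $u\theta^j-u=\varepsilon\sum_{i=0}^{j-1}\nu\theta^i$, and $\|\nu\theta^i-\nu\|\le2i\varepsilon\|\nu\|\le\|\nu\|/2$. This gives the second bound.

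(ii) Since $\pi M=\pi$, we have $\kappa\le\|uM-u\|\le2\|u-\pi\|$. Every entry of $\theta$ is at least $\kappa\varepsilon$, so $\theta$ contracts the distance between distributions by a factor of at most $1-\kappa\varepsilon$.

(iii) A cell is hit within $j$ steps with probability at least $1-e^{-j\varepsilon}\ge\frac12\min\{1,j\varepsilon\}$. The last hit produces $b$ with probability at least $\kappa$.
\end{proof}

\section{A Self-Refreshing Register}\label{sec:register}

In this section we construct an involution $g$ of a finite register and a $g$-invariant set $\cW$ of words. Under noise alone the register leaves $\cW$. When $g$ is applied at every step, the register enters $\cW$ and stays there.

\subsection{Construction}

Put $\eta=\kappa/64$. Choose a rational $\beta\in(0,1/2]$ so small that the distributions
\[
p_a=(1-\beta)u+\beta\mathbf 1_a\qquad(a\in A)
\]
satisfy $H(p_a)\ge\log k-\eta^2$. Put $\rho=\beta\kappa/2$ and $\zeta=\rho/16$, so that $\zeta\le\eta$.

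Let $n$ be a large integer for which every $p_a$ is a possible type, and let $N=kn$. A word $z\in A^N$ is divided into $k$ \emph{arms} of length $n$, indexed by $A$. Write $\tau_a(z)$ for the type of arm $a$, and define the \emph{spread}
\[
\spr(z)=\max_{a,b}\|\tau_a(z)-\tau_b(z)\| .
\]
Call $z$ \emph{hot} if $\tau_a(z)=p_a$ for all $a$. A hot word has type $u$ and spread $\beta$. The set of \emph{cold} words is
\[
\cY=\{z\in A^N:\|\tau(z)-u\|\ge\eta\}.
\]
By \eqref{eq:types}, the hot words outnumber the cold ones by a factor of at least $e^{\eta^2N-o(N)}$. A Hamming ball of radius $2\sqrt N$ has $e^{o(N)}$ elements. So for large $n$ a greedy choice gives a set $\cC$ of hot words, called \emph{codewords}, with $|\cC|=|\cY|$ and pairwise Hamming distances greater than $2\sqrt N$.

Let $g$ be an involution of $A^N$ that exchanges $\cY$ with $\cC$ and fixes every other word. Define
\[
\cW=\{z\notin\cC:\spr(z)\ge\rho\}\cup\{c\in\cC:\spr(g(c))\ge\rho\}.
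\]
Since codewords have spread $\beta\ge\rho$, we have
\begin{equation}\label{eq:W}
g(\cW)=\cW,\qquad\text{and}\qquad\spr(z)\ge\rho\ \text{ for all }z\in\cW .
\end{equation}
These objects depend only on $A$, $\kappa$ and $n$.

The time scales, which are used only in the analysis, depend on $\varepsilon$. Choose $T\ge1$ with $e^{-\kappa T}\le\zeta$, and put
\[
J=\lceil T/\varepsilon\rceil,\qquad L=5J .
\]
Then $m\le J$ and $T\le J\varepsilon\le T+1$. Constants may depend on $k$, $d$ and $\kappa$ only. \emph{With high probability} means with probability $1-o(1)$ as $n\to\infty$, uniformly in $\theta\in\cN_\kappa$ and in the initial word.

\subsection{The Free Chain}

The \emph{free chain} $(Z_j)$ is the Markov chain on $A^N$ that applies only the noise.

\begin{lemma}\label{lem:conc}
With probability $1-e^{-\Omega(n)}$, we have $\|\tau_a(Z_j)-\tau_a(Z_0)\theta^j\|\le\zeta$ for all $a\in A$ and $0\le j\le3L$.
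\end{lemma}

\begin{proof}
Let $s=\lceil\zeta/(4\varepsilon)\rceil$. There are $O(1)$ multiples of $s$ in $[0,3L]$. At each of them the deviation is at most $\zeta/4$ with probability $1-e^{-\Omega(n)}$, by Hoeffding's inequality. During the next $s-1$ steps a given cell is hit with probability at most $\zeta/4$. So the mean type of an arm moves by at most $\zeta/4$, and with probability $1-e^{-\Omega(n)}$ at most $\zeta n/2$ of its cells are hit. The three errors add up to at most $\zeta$.
\end{proof}

\begin{lemma}\label{lem:avoid}
With high probability there is no $1\le j\le2J$ such that $Z_j\in\cC$ and $Z_j\ne Z_{j-1}$.
\end{lemma}

\begin{proof}
Let $j_1=\lceil N^{-3/4}/\varepsilon\rceil$. Consider first the times $j<j_1$. In this period the expected number of hits at a cell is below $N^{-3/4}$. So with probability $1-O(N^{-1/4})$ there are at most $\sqrt N$ hits in total and no cell is hit twice. On this event the chain can visit only a codeword $c$ within distance $\sqrt N$ of $Z_0$, and there is at most one such codeword. If $c=Z_0$, then leaving $c$ and returning requires two hits at some cell. If $c\ne Z_0$, fix a cell where they differ. Reaching $c$ requires a hit there, which has probability at most $N^{-3/4}$.

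Now let $j\ge j_1$. The law $\mu_j$ of $Z_j$ is a product measure. By Lemma~\ref{lem:flow}(iii), its marginals give every symbol mass at least $s_j=\frac\kappa2\min\{1,j\varepsilon\}$. Each codeword $c$ has at least $\binom N2$ words at distance two, each of mass at least $s_j^2\mu_j(c)$, and these sets of words are disjoint for different codewords. Therefore
\[
\mu_j(\cC)\le\binom N2^{-1}s_j^{-2}=O(N^{-2})\Big(1+\frac1{(j\varepsilon)^2}\Big).
\]
Suppose the chain visits $\cC$ during $[j_1,2J]$. Then either $Z_{2J}\in\cC$, or for some $j\in[j_1,2J)$ we have $Z_j\in\cC$ and a hit in the following step. The probability of this is at most
\[
\mu_{2J}(\cC)+N\varepsilon\sum_{j=j_1}^{2J}\mu_j(\cC)=O(N^{-1})\Big(J\varepsilon+\frac1{j_1\varepsilon}\Big)=O(N^{-1/4}).\qedhere
\]
\end{proof}

\subsection{The Driven Chain}

The \emph{driven chain} $(V_t)$ is the Markov chain on $A^N$ in which $V_{t+1}$ is obtained by applying the noise to $g(V_t)$.

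\begin{lemma}\label{lem:driven}
With high probability, $V_t\in\cW$ for all $L\le t\le2L$.
\end{lemma}

\begin{proof}
Say that there is a \emph{launch} at time $t$ if $V_t\in\cY$ and $V_{t+1}\ne g(V_t)$. Given $V_t\in\cY$, a launch has probability at least $1-e^{-\kappa\varepsilon N}$. If it does not occur, then $V_{t+1}=g(V_t)$, and $V_{t+2}$ is obtained by applying the noise to $V_t$.

This gives the following description of the driven chain, started outside $\cC$, up to its next launch. It follows a free chain $Z$. At each index $j$ with $Z_j\in\cY$ it inserts one extra step, which we call a \emph{trial}. Using fresh randomness, the trial results either in a launch or in a visit to $g(Z_j)$, after which the chain continues with $Z_{j+1}$. The description is valid as long as $Z$ avoids $\cC$.

\medskip\noindent\textbf{Step 1: The first launch.}
If $V_0\notin\cC$, take $Z_0=V_0$. If $V_0\in\cC$, take $Z_0=g(V_0)$ and omit the trial at index $0$. By Lemma~\ref{lem:avoid}, with high probability $Z$ avoids $\cC$ up to index $2J$. By Lemmas~\ref{lem:conc} and~\ref{lem:flow}(ii), with high probability
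\[
\|\tau(Z_j)-u\|\ge\kappa/2-2\zeta\ge\eta\qquad(J\le j\le2J).
\]
Each of these indices gives a trial, and all these trials fail with probability at most $e^{-\kappa TN}$. So with high probability there is a launch at a time at most $4J<L$.

\medskip\noindent\textbf{Step 2: From one launch to the next.}
Call a launch at time $t$ \emph{clean} if there is a next launch, at a time $t'$, such that
\begin{itemize}
\item $V_s\in\cW$ for all $t<s\le t'$, and
\item the noise makes at least $\eta N$ changes of symbols between times $t$ and $t'$.
\end{itemize}
Condition on $V_0,\dots,V_t$ and on a launch at time $t$. We claim that the launch is clean with high probability.

Let $c=g(V_t)$, let $Z$ be an unconditioned free chain started at $c$, and let $j_*$ be the first index with $Z_{j_*}\ne c$. The conditional law of $V_{t+1}$ is the law of $Z_{j_*}$. By the strong Markov property we may use $Z_{j_*},Z_{j_*+1},\dots$ as the free chain in the description above.

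We have $\tau(c)=u$ and $\max_{a,b}\|p_a\theta^j-p_b\theta^j\|=\beta\,\gap(\theta^j)$. So Lemmas~\ref{lem:flow}(i), \ref{lem:conc} and~\ref{lem:avoid} show that, with high probability,
\begin{align*}
\spr(Z_j)&\ge\beta\kappa-2\zeta\ge\rho &&(1\le j\le m),\\
\|\tau(Z_j)-u\|&\ge\kappa/32-\zeta\ge\eta &&(m/2\le j\le m),\\
Z_j&\notin\cC &&(j_*\le j\le m).
\end{align*}
The second line implies $j_*\le\lceil m/2\rceil$ and provides at least $m/2$ trials. They all fail with probability at most $e^{-\kappa\varepsilon Nm/2}\le e^{-\kappa N/16}$. If they do not all fail, then up to the next launch the driven chain visits only words $Z_j$ and $g(Z_j)$ with $j_*\le j\le m$. These lie in $\cW$ by the first and third lines and by \eqref{eq:W}. Moreover, the noise has turned the word $c$ of type $u$ into a cold word, which takes at least $\eta N$ changes. This proves the claim.

\medskip\noindent\textbf{Step 3: Counting launches.}
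The number of hits up to time $2L$ is binomial with mean $2L\varepsilon N\ge N$. With high probability it is at most $4L\varepsilon N\le20(T+1)N$. Fix an integer $K>20(T+1)/\eta$. By Steps 1 and 2, with high probability the first launch occurs before time $L$, and the first $K$ launches exist and are clean. They account for at least $K\eta N$ changes, so launch number $K+1$ occurs after time $2L$. The chain is in $\cW$ at all times after the first launch up to that one.
\end{proof}

\section{Erosion without a Speed Limit}\label{sec:erosion}

Let $d\ge 2$. On $\Z^d$ and on $\Z^{d+1}$ we use the linear forms
\[
\ell_1(x)=x_2-2x_1,\qquad\ell_2(x)=x_1-2x_2,\qquad\ell_3(x)=x_1+x_2 .
\]
They satisfy $\ell_1+\ell_2+\ell_3=0$ and $|\ell_i(x)|\le3|x|$.

\begin{definition}
A random set $E\subseteq\Z^{d+1}$ is \emph{$\delta$-sparse} if $\Pr[I\subseteq E]\le\delta^{|I|}$ for every finite set $I$.
\end{definition}

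\begin{definition}\label{def:explained}
Let $\cB$ be a set in which each element has a \emph{position} in $\Z^{d+1}$ and a \emph{time} in $\{0,1,2,\dots\}$. Several elements may share a position. In geometric statements we identify an element with its position. We say that $\cB$ is \emph{explained} by $E$ if every $z\in\cB$ with position outside $E$ has \emph{parents} $z_1,z_2,z_3\in\cB$, of strictly smaller times, such that
\[
|z_i-z|\le5\qquad\text{and}\qquad\ell_i(z_i-z)\ge1\qquad(i=1,2,3).
\]
\end{definition}

\begin{lemma}\label{lem:erosion}
There is $\delta_0=\delta_0(d)>0$ with the following property. If $E$ is $\delta_0$-sparse and $\cB$ is explained by $E$, then for each $x\in\Z^{d+1}$ the probability that some element of $\cB$ has position $x$ is at most $1/4$.
\end{lemma}

\begin{proof}
Let $E$ be $\delta$-sparse. Put $\lambda_0=5$ and $\lambda_{j+1}=10^5\,2^j\lambda_j$.

\medskip\noindent\textbf{Step 1: Islands.}
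Let $E_0=E$. A \emph{$j$-island} is a nonempty set $I\subseteq E_j$ of diameter at most $\lambda_j$ whose distance from $E_j\setminus I$ exceeds $\lambda_{j+1}/5$. Distinct $j$-islands are disjoint and more than $\lambda_{j+1}/5$ apart. Let $E_{j+1}$ be $E_j$ with all $j$-islands removed.

If $x\in E_{j+1}$, there is $x'\in E_j$ with
\[
\lambda_j/2<|x-x'|\le\lambda_j/2+\lambda_{j+1}/5,
\]
since otherwise the points of $E_j$ within $\lambda_j/2$ of $x$ would form an island. It follows by induction that each $x\in E_j$ has a \emph{witness}, consisting of $2^j$ points of $E$ within distance $\lambda_j/4$ of $x$. At level $0$ the witness is $\{x\}$. At level $j+1$ it is the union of the level-$j$ witnesses of $x$ and $x'$, which are disjoint. The number $K_j$ of possible witnesses for a given $x$ satisfies $K_0=1$ and $K_{j+1}\le\lambda_{j+1}^{d+1}K_j^2$. As $\sum_j2^{-j}\log\lambda_j<\infty$, there is $C=C(d)$ with $K_j\le C^{2^j}$. Hence
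\begin{equation}\label{eq:Ej}
\Pr[x\in E_j]\le(C\delta)^{2^j}.
\end{equation}

\medskip\noindent\textbf{Step 2: Two statements about paths.}
Fix a choice of parents, giving no parents to the elements with position in $E$. A \emph{path} moves from an element to one of its parents at each step, and may have length zero. Since times decrease, only finitely many elements can be reached from a given one. Let $\cB_j$ be the set of elements from which some path ends in $E_j$. Then $\cB=\cB_0\supseteq\cB_1\supseteq\cdots$. With $\sigma_j=(1+2^{-j})/10$, we prove the following for all $j$.
\begin{enumerate}
\item[(P$_j$)] For each $z\in\cB_j$ and $i\in\{1,2,3\}$ there is a path from $z$ to $E_j$, all of whose elements $z'$ satisfy $\ell_i(z'-z)\ge\sigma_j|z'-z|-\lambda_j$.
\item[(Q$_j$)] Each $z\in\cB_j\setminus\cB_{j+1}$ is within distance $30\lambda_j$ of a $j$-island.
\end{enumerate}
For (P$_0$), always move to the $i$th parent.

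\medskip\noindent\textbf{Step 3: (P$_j$) implies (Q$_j$).}
We use induction on the time of $z$. If the position of $z$ is in $E_j$, then it is in a $j$-island. Otherwise take the three paths given by (P$_j$), with endpoints $e_1,e_2,e_3$. All their elements lie in $\cB_j\setminus\cB_{j+1}$. By the induction hypothesis, each of them other than $z$ is within $30\lambda_j$ of a $j$-island. Steps have length at most $5$ and islands are more than $\lambda_{j+1}/5$ apart, so this is always the same island, and it contains $e_1,e_2,e_3$. Since the forms sum to zero,
\[
\sigma_j\sum_i|e_i-z|\le3\lambda_j+\sum_i\ell_i(e_i-z)=3\lambda_j+\sum_i\ell_i(e_i-e_1)\le9\lambda_j .
\]
As $\sigma_j\ge1/10$, some $e_i$ is within $30\lambda_j$ of $z$.

\medskip\noindent\textbf{Step 4: (P$_j$) and (Q$_j$) imply (P$_{j+1}$).}
The \emph{zone} of a $j$-island is the set of points within distance $31\lambda_j$ of it. Zones do not meet $E_{j+1}$. Fix $i$ and $z\in\cB_{j+1}$. We build a path from $z$ by repeating two kinds of moves until $E_{j+1}$ is reached. Each move starts and ends in $\cB_{j+1}$.
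\begin{itemize}
\item A \emph{transfer} starts in a zone. It follows any path toward $E_{j+1}$ until it first leaves that zone.
\item A \emph{leg} starts outside all zones. It follows the path given by (P$_j$) until this path ends or first enters a zone. If it enters no zone, it ends in $E_{j+1}$. Otherwise its last element is in $\cB_j$ and is more than $31\lambda_j-5\ge30\lambda_j$ from every $j$-island, so it is in $\cB_{j+1}$ by (Q$_j$).
\end{itemize}
The construction stops because times decrease.

Let $z'$ be on the resulting path, and truncate the path at $z'$. Merge into one transfer everything from the start of the first transfer to the end of the last transfer in the same zone, and repeat this on the rest of the path. This writes $z'-z$ as the sum of the displacements of some number $q\ge0$ of merged transfers, in distinct zones, and of at most $q+1$ legs, the last possibly truncated. A merged transfer has displacement at most $64\lambda_j$. A leg between two of them has displacement at least $\lambda_{j+1}/5-63\lambda_j\ge\lambda_{j+1}/6$.

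The function $\psi(x)=\ell_i(x)-\sigma_{j+1}|x|$ satisfies $\psi(x+y)\ge\psi(x)+\psi(y)$. It is at least $-205\lambda_j$ on the displacement of a merged transfer, and at least $-\lambda_j$ on that of any leg. On a leg between two transfers it is at least
\[
-\lambda_j+(\sigma_j-\sigma_{j+1})\frac{\lambda_{j+1}}6=-\lambda_j+\frac{10^5}{120}\lambda_j\ge205\lambda_j .
\]
These legs pay for all transfers but one. Hence $\psi(z'-z)\ge-207\lambda_j\ge-\lambda_{j+1}$, which is (P$_{j+1}$).

\medskip\noindent\textbf{Step 5: Conclusion.}
If $C\delta<1$, then by \eqref{eq:Ej} almost surely no point belongs to every $E_j$. Each element of $\cB$ then lies in $\cB_j\setminus\cB_{j+1}$ for some $j$. By (Q$_j$), the probability that some element has position $x$ is at most
\[
\sum_{j\ge0}(61\lambda_j)^{d+1}(C\delta)^{2^j},
\]
which tends to zero with $\delta$.
\end{proof}

\section{A Non-Ergodic Involution}\label{sec:involution}

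We now prove Theorems~\ref{thm:uniform} and~\ref{thm:rev}, using $N$, $g$ and $\cW$ from Section~\ref{sec:register}.

\subsection{Definition of the Automaton}\label{sec:def}

Let
\[
D=\{(i,i^2,0,\dots,0):1\le i\le N\}\subset\Z^d,\qquad R=10N^2 .
\]
The \emph{window} at $w\in\Z^d$ is the set $w+D$. For a configuration $x$, let $x[w]\in A^N$ be its restriction to this window, read in the order of $i$. A nonzero vector $(i-j,i^2-j^2)$ determines $i$ and $j$. So two distinct windows share at most one cell, and if they share one, their positions are less than $N^2$ apart.

Let $\Lit(x)=\{w:x[w]\in\cW\}$ be the set of \emph{lit} positions. Let $g_wx$ be the result of applying $g$ in the window at $w$ and leaving the other cells unchanged. Put
\[
\omega_1=(4,0),\qquad\omega_2=(0,4),\qquad\omega_3=(-4,-4),
\]
padded with zeros if $d>2$. Note that $\ell_i(\omega_j)=4$ whenever $i\ne j$.

\begin{definition}\label{def:F}
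In a configuration $x$, a position $w$ is
\begin{itemize}
\item \emph{called} if at least two of $w+R\omega_1$, $w+R\omega_2$, $w+R\omega_3$ are lit;
\item \emph{active} if it is called and no other position within distance $R/2$ is called;
\item \emph{safe} if $\Lit(g_wx)=\Lit(x)$.
\end{itemize}
The configuration $Fx$ is obtained by applying $g_w$ at every $w$ that is both active and safe in $x$.
\end{definition}

\begin{lemma}\label{lem:inv}
$F$ is a cellular automaton and $F^2=\mathrm{id}$.
\end{lemma}

\begin{proof}
Active positions are more than $5N^2$ apart. So active windows are disjoint, and every window meets at most one of them. The safety of $w$ depends only on the contents of the windows that meet $w+D$. All three conditions are therefore local and translation invariant, and $F$ is a CA.

On any one window, $Fx$ agrees either with $x$ or with $g_wx$ for a single safe $w$. Hence $\Lit(Fx)=\Lit(x)$, and $x$ and $Fx$ have the same active positions. Let $w$ be one of them. On the windows that meet $w+D$, the configuration $Fx$ agrees with $g_wx$ if $w$ is safe in $x$, and with $x$ otherwise. Since $g_w$ is an involution, $w$ is safe in $g_wx$ if and only if it is safe in $x$. So the safety of $w$ is the same in $x$ and in $Fx$. The second application of $F$ therefore applies the same involutions on the same disjoint windows.
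\end{proof}

\subsection{The Vote}

Fix $\theta\in\cN_\kappa$. Start from any configuration at time $-2L$. At negative times use Definition~\ref{def:F} with the active set replaced by $R\Z^d$, and apply the noise as usual. From time $0$ on use $F$ itself. Then $(X^t)_{t\ge0}$ is a trajectory of $F_\theta$ with a random initial configuration.

Partition $\Z^d$ into the blocks $Q_v=Rv+(-R/2,R/2]^d$, $v\in\Z^d$.

\begin{definition}\label{def:bad}
A pair $(v,t)$ with $t\ge0$ is \emph{bad} if $\Lit(X^t)\cap Q_v\ne\{Rv\}$. We say that $v$ is \emph{served} at time $s$ if, at that time, $Rv$ is active and all active positions in $\bigcup_{|y|\le1}Q_{v+y}$ belong to $R\Z^d$.
\end{definition}

\begin{lemma}\label{lem:vote}
If $v$ is not served at time $s$, then $s\ge0$, and for each $i\in\{1,2,3\}$ there is a bad pair $(v_i,s)$ with $|v_i-v|\le5$ and $\ell_i(v_i-v)\ge1$.
\end{lemma}

\begin{proof}
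Every $v$ is served at negative times, so $s\ge 0$. Fix $i$, and suppose that no pair $(v+\omega_j+y,s)$ with $j\ne i$ and $|y|\le1$ is bad. Let $w\in Q_{v+y}$ with $|y|\le1$. For both $j\ne i$, the position $w+R\omega_j$ is lit exactly when $w\in R\Z^d$. So $w$ is called exactly when $w\in R\Z^d$, whatever the third vote is. Then $v$ is served, a contradiction. Thus one of these pairs is bad, and it satisfies $|\omega_j+y|\le5$ and $\ell_i(\omega_j+y)\ge4-3$.
\end{proof}

\subsection{Faults}

For $r\ge0$, \emph{epoch} $r$ consists of the times $rL\le t<(r+1)L$. We attach two auxiliary processes to each $(v,r)$. Both use the same noise maps as $X$.
\begin{enumerate}
\item Let $\Xi^t$ start from $X^{(r-2)L}$ at time $(r-2)L$ and evolve by noise alone. There is a \emph{fault of the first kind} at $(v,r)$ if $\spr(\Xi^t[w])>\rho/2$ for some $w\in Q_v$ and some $t\in[(r-1)L,(r+1)L]$.
\item Let $V^t$ be the driven chain on the window at $Rv$, started from $X^{(r-1)L}[Rv]$ at time $(r-1)L$. There is a \emph{fault of the second kind} at $(v,r)$ if $V^t\notin\cW$ for some $t$ in epoch $r$.
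\end{enumerate}
Let $E\subset\Z^{d+1}$ be the set of pairs $(v,r)$ with a fault of either kind.

\begin{lemma}\label{lem:sparse}
For all sufficiently large $n$ and all $\theta\in\cN_\kappa$, the set $E$ is $\delta_0$-sparse.
\end{lemma}

\begin{proof}
Condition on the history up to the start of an auxiliary process. We claim that the corresponding fault has probability at most some $\delta_n=o(1)$, uniformly in $\theta$. For the second kind this is Lemma~\ref{lem:driven}. For the first kind, fix $w$. By Lemmas~\ref{lem:conc} and~\ref{lem:flow}(ii), with probability $1-e^{-\Omega(n)}$ every arm of $\Xi^t[w]$ has type within $2\zeta$ of $\pi$ at all the relevant times. The spread is then at most $4\zeta<\rho/2$. There are $R^d=n^{O(1)}$ choices of $w$, so the claim follows.

Given its starting configuration, a fault at $(v,r)$ depends only on the subsequent noise maps in $Q_v+D$ up to time $(r+1)L$. Consider pairs $(v,r)$ with a common value of $v$ modulo $2$ and of $r$ modulo $3$. Different values of $v$ give disjoint sets $Q_v+D$. Different values of $r$ give non-overlapping time intervals. By conditioning successively in increasing order of $r$, any $q$ such pairs all have a fault of a prescribed kind with probability at most $\delta_n^{\,q}$.

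A finite set $I$ contains a subset $I'$ in one residue class with $|I'|\ge|I|/(3\cdot2^d)$. If $I'\subseteq E$, then at least half of the points of $I'$ have a fault of the same kind. Summing over the $2^{|I'|}$ assignments of kinds gives
\[
\Pr[I\subseteq E]\le\big(2\sqrt{\delta_n}\big)^{|I'|}\le\delta_0^{|I|}
\]
for large $n$.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $n>2/\rho$. Suppose that $t$ is in epoch $r$, that $(v,r)\notin E$, and that $v$ is served at every time $s\in[(r-2)L,t)$. Then $(v,t)$ is not bad.
\end{lemma}

\begin{proof}
Let $U=(Q_v+D)\setminus(Rv+D)$. A window that meets $Q_v+D$ has its position within distance $R/2+N^2<R$ of $Rv$. While $v$ is served, the only active position in this range is $Rv$. So the automaton does not modify $U$, and $X^s=\Xi^s$ on $U$ for all $s\in[(r-2)L,t]$.

Let $s\in[(r-1)L,t]$ and $w\in Q_v\setminus\{Rv\}$. The window at $w$ has at most one cell outside $U$. Hence both $X^s[w]$ and $(g_{Rv}X^s)[w]$ have spread at most $\rho/2+1/n<\rho$. By \eqref{eq:W}, the position $w$ is lit in neither configuration.

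Every window that meets $Rv+D$ has its position in $Q_v$, and $g$ preserves $\cW$. It follows that $Rv$ is safe at all these times. So $g$ is applied in the window at $Rv$ at every step from time $(r-1)L$ until time $t$, and $X^t[Rv]=V^t\in\cW$. Thus $Rv$ is the only lit position in $Q_v$ at time $t$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Fix $n$ large enough for the construction and for Lemmas~\ref{lem:sparse} and~\ref{lem:repair}. This choice depends only on $A$, $d$ and $\kappa$. By Lemma~\ref{lem:inv} the resulting automaton $F$ is an involution.

Let $\theta\in\cN_\kappa$, and let $\cB$ be the set of bad pairs. Give $(v,t)$ the time $t$ and the position $(v,\lfloor t/L\rfloor)$. If this position is not in $E$, then by Lemma~\ref{lem:repair} there is an earlier time, at most two epochs back, at which $v$ is not served. Lemma~\ref{lem:vote} supplies three parents as in Definition~\ref{def:explained}. So $\cB$ is explained by $E$. By Lemmas~\ref{lem:sparse} and~\ref{lem:erosion}, for every $t\ge0$,
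\[
\Pr\big[\Lit(X^t)\cap Q_0=\{0\}\big]\ge3/4 .
\]
This event depends on finitely many cells. Let $\mu$ be a weak limit point of the Ces\`aro averages of the laws of $X^t$. Then $\mu$ is invariant for $F_\theta$ and satisfies the same bound. Under $\mu$ the origin is lit with probability at least $3/4$, while a neighbor of the origin is lit with probability at most $1/4$. So $\mu$ differs from one of its translates, which is also invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Assume (c). If $\theta$ has rank one, the law of $X^t$ for $t\ge1$ is one fixed product measure. If $\theta$ is doubly stochastic, Theorem~\ref{thm:MT} applies. This proves (a), and (a) implies (b) because involutions are surjective. If (c) fails, then $u\theta\ne u$ and $\gap(\theta)>0$. So $\theta\in\cN_\kappa$ for small $\kappa$, with $\varepsilon=1$ and $M=\theta$. By Theorem~\ref{thm:uniform}, (b) fails.
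\end{proof}

\section{A Non-Ergodic Nilpotent Automaton}\label{sec:nil}

The nilpotent automaton uses the same windows and the same vote. It writes noiseless registers but recognizes only noisy ones.

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
If $\theta$ has rank one, every $F_\theta$ is ergodic. Otherwise choose symbols $a,b,c$ with $\theta(a,c)\ne\theta(b,c)$, and put
\[
\gamma=\tfrac13\min\big\{|\theta(a,c)-\theta(b,c)|,\ \theta(b,c),\ 1-\theta(b,c)\big\}>0 .
\]
Let $N>1/\gamma$. Redefine $\cW$ as the set of words in $A^N$ in which the frequency of $c$ is within $\gamma$ of $\theta(b,c)$. Define windows and lit, called and active positions as in Section~\ref{sec:def}. Let $Fx$ be the configuration that equals $b$ on the active windows of $x$ and $a$ everywhere else.

\medskip\noindent\textbf{Nilpotency.}
A window that is not active in $x$ meets the union of the active windows in at most one cell. So in $Fx$ every window is constant except for at most one cell, and its frequency of $c$ is within $1/N$ of $0$ or of $1$. Hence no position is lit in $Fx$, and $F^2x$ is the constant configuration $a$.

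\medskip\noindent\textbf{Non-ergodicity.}
Let $x^*$ equal $b$ on $R\Z^d+D$ and $a$ elsewhere. Realize $\theta$ by independent random maps, and let $X^0$ be the result of applying the noise to $x^*$. Equivalently, the active set at time $-1$ is $R\Z^d$. Define bad pairs and served blocks by Definition~\ref{def:bad}. Lemma~\ref{lem:vote} holds with the same proof.

For $t\ge0$, let $\Xi^t$ be the result of applying to $x^*$ the noise maps of the step from $t-1$ to $t$. Put $(v,t)$ in $E$ if $\Lit(\Xi^t)\cap Q_v\ne\{Rv\}$. In $x^*$ the window at $Rv$ contains only $b$, and every other window with position in $Q_v$ contains at most one $b$. By Hoeffding's inequality and a union bound,
\[
\Pr[(v,t)\in E]\le2R^de^{-2\gamma^2N}.
\]
These events are independent for pairs $(v,t)$ with a common value of $v$ modulo $2$. So $E$ is $\delta_0$-sparse when $N$ is large.

If $v$ is served at time $t-1$, then $X^t=\Xi^t$ on $Q_v+D$. So for a bad pair $(v,t)\notin E$, the block $v$ is not served at time $t-1$. By Lemma~\ref{lem:vote}, the bad pairs, with position $(v,t)$ and time $t$, are explained by $E$. Lemma~\ref{lem:erosion} gives $\Pr[\Lit(X^t)\cap Q_0=\{0\}]\ge3/4$ for all $t$. As in the proof of Theorem~\ref{thm:uniform}, this yields two distinct invariant measures.
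\end{proof}

\section{Application to Dimension One and to Computation}\label{sec:sim}

When a whole register fits inside one cell, there is no grid to maintain and the constructions are shorter.

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Choose symbols $a,b$ for which the rows of $\theta$ differ. Choose distinct rationals $\beta_s\in(0,1/k)$ for $s\in S$, and put $q_s=u+\beta_s(\mathbf 1_a-\mathbf 1_b)$. The distributions $q_s\theta$ are distinct. We use lengths $n$ for which every $q_s$ is a possible type.

For $z\in A^n$, let $\dec(z)$ be the symbol $s$ that minimizes $\|\tau(z)-q_s\theta\|$, with ties broken in a fixed way. For large $n$, applying the noise to any word of type $q_s$ gives a word that decodes to $s$ with probability at least $1-\delta/2$. In particular, $\dec$ is onto.

A cell will hold several registers $z_1,z_2,\dots\in A^n$, and it is decoded through $z_1$. For a configuration $x$, write $s_v=(G(\dec\,x))_v$. The initial first registers are chosen to decode to $\xi$. Let $\mathcal F_t$ be the $\sigma$-field generated by all first registers at times up to $t$. It suffices to show that, given $\mathcal F_t$, the cells make errors at time $t+1$ independently, each with probability at most $\delta$.

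\medskip\noindent\textbf{The nilpotent automaton.}
A cell holds two registers. Fix words $c_s$ of type $q_s$ and a symbol $s_*\in S$, and define
\[
(z_1,z_2)\longmapsto
\begin{cases}
(c_{s_v},a^n)&\text{if }z_2\ne a^n,\\
(c_{s_*},a^n)&\text{if }z_2=a^n.
\end{cases}
\]
Then $F^2$ is constant. Start with all second registers different from $a^n$. For $t\ge1$, the second registers at time $t$ are independent of each other and of $\mathcal F_t$. Each equals $a^n$ with probability $\theta(a,a)^n$, which is at most $\delta/2$ for large $n$. This gives the required bound.

\medskip\noindent\textbf{The reversible automaton.}
Suppose $\theta$ is not doubly stochastic. Its stationary distribution $\pi$ differs from $u$. Put $\eta'=\|\pi-u\|/2$, and take the $\beta_s$ so small that $H(q_s)\ge\log k-\eta'^2$. By \eqref{eq:types}, for large $n$ and each $s$ there is a permutation $g_s$ of $A^n$ that maps
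\[
\cY'=\{z\in A^n:\|\tau(z)-u\|\ge\eta'\}
\]
into the words of type $q_s$. Choose $K\ge2$ such that every row of $\theta^{K-1}$ is within $\eta'/2$ of $\pi$. A cell holds $K$ registers, and
\[
(z_1,\dots,z_K)\longmapsto\big(g_{s_v}(z_K),z_1,\dots,z_{K-1}\big).
\]
From the image one reads off $z_1,\dots,z_{K-1}$ in every cell, then the symbols $s_v$, and then $z_K$. This defines a two-sided inverse, so $F$ is reversible.

Start with independent symbols of law $\pi$ in registers $2,\dots,K$. For $t\ge K-1$, the last register of a cell at time $t$ is its first register from time $t-K+1$ after $K-1$ further steps of noise. For $t<K-1$, it consists of independent symbols of law $\pi$. In both cases this additional randomness has not affected any first register up to time $t$. So, given $\mathcal F_t$, the last registers of different cells are independent, and each has independent symbols with laws within $\eta'/2$ of $\pi$. For large $n$, each of them lies in $\cY'$ with probability at least $1-\delta/2$. In that case $g_{s_v}(z_K)$ has type $q_{s_v}$, and after the noise it decodes to $s_v$ with probability at least $1-\delta/2$.
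\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1d}]
Apply Theorem~\ref{thm:sim} with $G$ and $\delta$ from Theorem~\ref{thm:gacs}. We obtain two initial laws. The probability that $\mathrm{bit}(\dec(X^t_0))=1$ stays above $2/3$ under one of them and below $1/3$ under the other. So the chain is not ergodic.

Conversely, if $\theta$ has rank one, then so does $\theta^{\otimes h}$, and every perturbed CA is ergodic. If $\theta$ is doubly stochastic, then so is $\theta^{\otimes h}$, and Theorem~\ref{thm:MT} applies to every reversible CA.
\end{proof}

\end{document}
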